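\documentclass[final,5p,times,twocolumn,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{A Complete Set of Flavour Invariants of Minimal Size for the N Higgs Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many flavour invariants are needed to identify the quark Yukawa couplings of the N Higgs Doublet Model in the charged Higgs basis. For non-degenerate quark masses and mixings, as observed, and completely arbitrary couplings of the extra doublets, the answer is exactly $10+66(N-1)$. We give an explicit polynomial set of this size. It leaves no discrete ambiguity, and it remains valid when the extra Yukawa matrices vanish or are degenerate. We prove that no shorter list of continuous invariants has this property. We also show that a recently proposed basis of $10+36(N-1)$ traces has at most $10+35(N-1)$ independent members. When the scalar potential fixes the phases of the doublets, we replace that basis by one of the same size which is linear in the new couplings.
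\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The discovery of the Higgs boson \cite{ATLAS,CMS} confirmed the last field of the Standard Model (SM), but nothing in its gauge structure limits the number of scalar doublets to one. Additional doublets can supply new sources of CP violation, dark matter candidates, and mechanisms for the fermion mass hierarchy. They also enlarge the flavour sector. In the N Higgs Doublet Model (NHDM), each new doublet couples to quarks through two complex matrices, whose entries depend on the basis chosen for the fields. It is then natural to ask which basis independent quantities identify the model, and how many are required.

Invariants entered flavour physics as tests of CP violation \cite{Jarlskog,BBG}. Branco and Lavoura showed that ten of them describe the quark masses and mixings of the SM \cite{BL}. The method of tracing products of coupling matrices was extended to several doublets in Refs.~\cite{LS,BS95,DH}, and applied to the flavour sector of the two doublet model in Ref.~\cite{BBR}.

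The closest work to ours is that of Belas and Silva \cite{Belas}. Using the charged Higgs basis \cite{BHRS}, they proposed $10+36(N-1)$ traces as a basis of flavour invariants for any $N$. Their claim is made up to sign information, and only when no parameter vanishes and there are no degeneracies. This excludes many of the models in common use, such as those with natural flavour conservation \cite{GW} or Yukawa alignment \cite{PT}.

A second line of work uses Hilbert series to study the ring of all polynomial invariants. It has been applied to the SM \cite{JM,BST} and to the scalar potentials with two and three doublets \cite{Trautner,BR}. To identify a model one needs less than generators of that ring. One needs a \emph{separating set}: a list of invariants whose values coincide for two models only if the models are equivalent. General results provide such sets with about twice as many members as there are parameters \cite{DK,DG}, but do not determine the minimum.

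Here we find the minimum for the NHDM. It is
\begin{equation}
10+66\,(N-1),
\label{main}
\end{equation}
for arbitrary Yukawa couplings of the extra doublets. We construct a set of this size and prove that it cannot be shortened.

The argument draws on two earlier ideas. The first is to probe a flavour matrix with traces against products of the SM Yukawa matrices, as done in supersymmetry \cite{EHLP} and in the SM effective field theory \cite{BGGR}. This reduces our problem to that of recovering $N-1$ vectors of $\C^{18}$, each up to its own phase. The second comes from quantum tomography and phase retrieval \cite{HMW,WX}, where the recovery of one vector is related to the topology of projective spaces \cite{James,Milgram,AH}. In particular, the bounds of Wang and Xu \cite{WX} show that exactly 66 \emph{Hermitian forms} are needed for \emph{one} vector of $\C^{18}$. This does not imply Eq.~\eqref{main}, because invariants may have any degree and may mix different doublets with each other and with the SM parameters. Our lower bound covers all of these possibilities. To our knowledge, this bound for several vectors and the application to flavour are both new.

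Section~\ref{sec:SM} recalls the SM invariants, and section~\ref{sec:NHDM} sets up the NHDM. Parameters are counted in section~\ref{sec:count}, where the list of Ref.~\cite{Belas} is examined. Section~\ref{sec:linear} introduces linear coordinates for the new couplings. The separating set is built in section~\ref{sec:inv} and shown to be minimal in section~\ref{sec:min}. We conclude in section~\ref{sec:concl}. The topological proofs are in \ref{app:bound} and \ref{app:nonzero}.

\section{Standard Model Yukawa Lagrangian}
\label{sec:SM}

After symmetry breaking, the quark mass terms are
\begin{equation}
-\mathcal{L}_Y\supset \overline{n_L}M_d\,n_R+\overline{p_L}M_u\,p_R+h.c.,
\end{equation}
where $Q_L=(p_L,n_L)^T$. All masses are expressed in units of the vacuum expectation value $v$. A weak basis transformation (WBT) rotates $Q_L$, $p_R$ and $n_R$ by unitary matrices $W_L$, $W_p$ and $W_n$. As usual, the QCD vacuum angle is left out. One can always reach the basis
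\begin{equation}
M_u=D_u,\qquad M_d=VD_d,
\label{basis}
\end{equation}
where $D_u$ and $D_d$ are diagonal, with entries $m_{u_i}$ and $m_{d_l}$, and $V$ is the Cabibbo--Kobayashi--Maskawa (CKM) matrix.

With $H_u=M_uM_u^\dagger$ and $H_d=M_dM_d^\dagger$, the ten SM invariants are \cite{BL}
\begin{equation}
\begin{aligned}
&\Tr H_u^a,\quad \Tr H_d^a &&(a=1,2,3),\\
&\Tr (H_u^aH_d^b) &&(a,b=1,2).
\end{aligned}
\label{ten}
\end{equation}
The Jarlskog invariant is $J=\operatorname{Im}\Tr[H_u,H_d]^3$. Throughout, we make the following assumptions, all of which hold in Nature:
\begin{itemize}
\item[(i)] the masses in each charge sector are non-zero and distinct;
\item[(ii)] no entry of $V$ vanishes;
\item[(iii)] $J$ is zero or has the observed sign.
\end{itemize}

Under these assumptions, Eq.~\eqref{ten} fixes $(M_u,M_d)$ up to a WBT. We recall why. The traces of $H_u^a$ give the eigenvalues $m_{u_i}^2$. In the basis of Eq.~\eqref{basis}, write $h=H_d$. The traces $\Tr(H_u^ah^b)$ with $a=0,1,2$ and $b=1,2$ form two Vandermonde systems, which give $h_{ii}$ and $(h^2)_{ii}$, and hence all $|h_{ij}|$. Next, $\Tr h^3$ gives the real part of $z=h_{12}h_{23}h_{31}$. Since
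\begin{equation}
J=6(m_u^2-m_c^2)(m_c^2-m_t^2)(m_t^2-m_u^2)\operatorname{Im}z,
\end{equation}
assumption (iii) fixes $z$. These data determine $h$ up to conjugation by diagonal phases. Finally, an invertible matrix $M$ is determined by $MM^\dagger$ up to a unitary factor on the right.

Assumption (iii) may be dropped if $J$ is added to the list.

\section{N Higgs Doublet Model's Yukawa Lagrangian}
\label{sec:NHDM}

Consider $N\geq2$ doublets. In a Higgs basis only $\mathcal{H}_0$ has a vacuum expectation value. In the charged Higgs basis, the charged components of $\mathcal{H}_1,\dots,\mathcal{H}_{N-1}$ are also mass eigenstates. As in Ref.~\cite{Belas}, we take their masses to be distinct. With a sum over $k=1,\dots,N-1$,
\begin{equation}
\begin{aligned}
-\frac{\mathcal{L}_Y}{\sqrt2}={}&\overline{Q_L}\,(M_d\mathcal{H}_0+N_{dk}\mathcal{H}_k)\,n_R\\
&+\overline{Q_L}\,(M_u\widetilde{\mathcal{H}}_0+N_{uk}\widetilde{\mathcal{H}}_k)\,p_R+h.c.
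\end{aligned}
\end{equation}
The remaining freedom consists of the WBT and the rephasings $\mathcal{H}_k\to e^{i\theta_k}\mathcal{H}_k$:
\begin{equation}
\begin{aligned}
M_u&\to W_L^\dagger M_uW_p, & N_{uk}&\to e^{i\theta_k}W_L^\dagger N_{uk}W_p,\\
M_d&\to W_L^\dagger M_dW_n, & N_{dk}&\to e^{-i\theta_k}W_L^\dagger N_{dk}W_n.
\end{aligned}
\label{group}
\end{equation}

Let $\mathcal{R}$ be the set of all Yukawa matrices for which $M_u$ and $M_d$ obey (i)--(iii). \emph{No condition is imposed on $N_{uk}$ or $N_{dk}$.} Two points of $\mathcal{R}$ are \emph{equivalent} if Eq.~\eqref{group} relates them. A \emph{flavour invariant} is a continuous real function on $\mathcal{R}$ which takes equal values at equivalent points. A complex invariant counts as two real ones. A list of flavour invariants is \emph{separating} if it takes different values at any two inequivalent points.

\section{Physical Parameters}
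\label{sec:count}

Suppose that a WBT leaves $M_u$ and $M_d$ unchanged. Then $W_L$ commutes with $H_u$ and $H_d$, and (i) and (ii) force $W_L=W_p=W_n=e^{i\beta}\mathbf{1}$. This is baryon number, which also leaves the new matrices unchanged. The rephasing $\theta_k$ acts freely unless $N_{uk}=N_{dk}=0$. A generic orbit of Eq.~\eqref{group} therefore has dimension $26+(N-1)$, and the number of parameters that flavour invariants can see is
\begin{equation}
36N-26-(N-1)=10+35\,(N-1).
\label{dim}
\end{equation}

Ref.~\cite{Belas} counts $10+36(N-1)$ parameters by letting the scalar potential fix the phases $\theta_k$. This count is correct. However, the traces listed there contain only Yukawa matrices and are neutral under all rephasings. They are thus constant on the orbits of Eq.~\eqref{group}, and the rank of their Jacobian cannot exceed Eq.~\eqref{dim}. It follows that they are not algebraically independent. For each $k$, they miss the phase of the pair $(N_{uk},N_{dk}^\dagger)$ relative to the scalar couplings.

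More is lost at the special points that Ref.~\cite{Belas} sets aside. For example, in the basis of Eq.~\eqref{basis}, take
\begin{equation}
N_{dk}=0,\qquad N_{uk}=\operatorname{diag}(r_1e^{i\phi_1},r_2e^{i\phi_2},r_3e^{i\phi_3}),
\label{example}
\end{equation}
with all $r_i>0$. The invariants called $I^k_{27},\dots,I^k_{36}$ in that work vanish. The others involve $N_{uk}$ only through $N_{uk}N_{uk}^\dagger$ and $N_{uk}^\dagger N_{uk}$. None of them depends on the $\phi_i$, although the two differences $\phi_i-\phi_3$ cannot be removed by Eq.~\eqref{group}.

\section{Linear Coordinates for the New Couplings}
\label{sec:linear}

We now treat one extra doublet at a time and omit its label $k$. For $a,b\in\{0,1,2\}$, define
\begin{equation}
\begin{aligned}
u_{a+3b}&=\Tr\big(H_u^aH_d^b\,N_uM_u^\dagger\big),\\
d_{a+3b}&=\Tr\big(H_u^aH_d^b\,M_dN_d^\dagger\big).
\end{aligned}
\label{ud}
\end{equation}
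These 18 complex numbers are invariant under WBT. They form a vector $\psi=(u_0,\dots,u_8,d_0,\dots,d_8)$, which transforms under a rephasing as $\psi\to e^{i\theta}\psi$.

In the basis of Eq.~\eqref{basis}, the traces are
\begin{equation}
\begin{aligned}
u_{a+3b}&=\sum_{i,l}m_{u_i}^{2a}\,m_{d_l}^{2b}\;m_{u_i}V_{il}\,(V^\dagger N_u)_{li},\\
d_{a+3b}&=\sum_{i,l}m_{u_i}^{2a}\,m_{d_l}^{2b}\;m_{d_l}V_{il}\,(N_d)_{il}^*.
\end{aligned}
\end{equation}
By (i), there are inverse Vandermonde matrices $\Lambda^u$ and $\Lambda^d$ with $\sum_a\Lambda^u_{ia}m_{u_j}^{2a}=\delta_{ij}$, and likewise for $\Lambda^d$. Using (ii) as well,
\begin{equation}
\begin{aligned}
(V^\dagger N_u)_{li}&=\frac{1}{m_{u_i}V_{il}}\sum_{a,b}\Lambda^u_{ia}\Lambda^d_{lb}\,u_{a+3b},\\
(N_d)^*_{il}&=\frac{1}{m_{d_l}V_{il}}\sum_{a,b}\Lambda^u_{ia}\Lambda^d_{lb}\,d_{a+3b}.
\end{aligned}
\label{inverse}
\end{equation}
The left-hand sides are the charged Higgs couplings to the quark mass eigenstates. Thus, at fixed $M_u$ and $M_d$, the map $(N_u,N_d)\mapsto\psi$ is a real linear bijection onto $\C^{18}$. Together with section~\ref{sec:SM}, this proves the following statement.

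\begin{lemma}
\label{lem:coord}
Two points of $\mathcal{R}$ are related by a WBT if and only if they have the same ten SM invariants and the same vectors $\psi_k$. They are equivalent if and only if they have the same ten SM invariants and, for each $k$, their vectors $\psi_k$ differ by a phase.
\end{lemma}

This already settles the case considered in Ref.~\cite{Belas}. If the scalar potential fixes the phases, Eq.~\eqref{ten} and the real and imaginary parts of the $\psi_k$ are $10+36(N-1)$ global coordinates, and the $\psi_k$ are unconstrained. For instance, suppose that the potential contains $\lambda_k(\mathcal{H}_0^\dagger\mathcal{H}_0)(\mathcal{H}_0^\dagger\mathcal{H}_k)+h.c.$ with $\lambda_k\neq0$. One may then choose $\lambda_k>0$, or work with the rephasing invariant products $\lambda_k\psi_k$.

If the phases are not fixed but $u_0\neq0$, then $\psi$ is determined up to a phase by $|u_0|^2$, $u_0^*u_j$ $(j\geq1)$ and $u_0^*d_j$ $(j\geq0)$. These are 35 real invariants, in agreement with Eq.~\eqref{dim}. They all vanish when $u_0=0$, so they do not form a separating set on $\mathcal{R}$.

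\section{Flavour Invariants}
\label{sec:inv}

For each extra doublet, define
\begin{equation}
\begin{aligned}
S_p&=\sum_{i+j=p}\big(u_i^*u_j-d_i^*d_j\big), &&0\leq p\leq16,\\
T_p&=\sum_{i+j=p}u_i^*d_j, &&0\leq p\leq16,\\
\Omega_p&=\operatorname{Im}\sum_{i+j=p}j\,\big(u_i^*u_j+d_i^*d_j\big), &&1\leq p\leq15,
\end{aligned}
\label{sixtysix}
\end{equation}
with $0\leq i,j\leq8$. The $S_p$ and $\Omega_p$ are real, and the $T_p$ are complex. This makes $17+34+15=66$ real polynomials in the Yukawa couplings, all invariant under Eq.~\eqref{group}. The construction is of the polynomial multiplication type used by James and Milgram \cite{James,Milgram}. We give a direct proof that it works.

\begin{theorem}
\label{thm:upper}
The ten invariants of Eq.~\eqref{ten}, together with the 66 invariants of Eq.~\eqref{sixtysix} for each $k$, form a separating set on $\mathcal{R}$.
\end{theorem}

\begin{proof}
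By Lemma~\ref{lem:coord}, it is enough to recover each $\psi$ up to a phase. Introduce a real variable $t$ and the two-component polynomial
\begin{equation}
\chi(t)=\sum_{j=0}^{8}t^j\begin{pmatrix}u_j\\ d_j\end{pmatrix}.
\end{equation}
Set $S=\sum_pS_pt^p$, $T=\sum_pT_pt^p$ and $\Omega=\sum_p\Omega_pt^{p-1}$. Multiplying out gives
\begin{equation}
\begin{gathered}
\Sigma\equiv\begin{pmatrix}S&2T^*\\2T&-S\end{pmatrix}=2\chi\chi^\dagger-\rho\,\mathbf{1},\\
\rho\equiv\chi^\dagger\chi=\sqrt{S^2+4|T|^2},\qquad
\Omega=\operatorname{Im}(\chi^\dagger\chi'),
\end{gathered}
\label{bloch}
\end{equation}
where the prime denotes $d/dt$. The terms $p=0$ and $p=16$ are absent from $\Omega$ because the corresponding sums in Eq.~\eqref{sixtysix} are real.

The invariants therefore determine $\chi\chi^\dagger$ and $\Omega$ for every $t$. If $\rho$ vanishes identically, then $\psi=0$. Otherwise, choose an interval on which $\rho>0$. Any other polynomial $\tilde\chi$ with the same invariants equals $e^{i\phi(t)}\chi$ on this interval, with $\phi$ smooth. Then
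\begin{equation}
\operatorname{Im}(\tilde\chi^\dagger\tilde\chi')=\Omega+\phi'\rho,
\end{equation}
so $\phi$ is constant. Polynomials which agree on an interval have the same coefficients, and hence $\tilde\psi=e^{i\phi}\psi$.
\end{proof}

The couplings can also be recovered explicitly. The polynomial $\rho$ is the non-negative square root in Eq.~\eqref{bloch}. That equation and its derivative give
\begin{equation}
\Sigma\chi=\rho\chi,\qquad 2\rho\chi'=(\Sigma'+2i\Omega)\chi.
\label{linsys}
\end{equation}
Comparing powers of $t$ turns these into homogeneous linear equations for the 18 components of $\psi$. Where $\rho>0$, the first equation forces any solution to be $c(t)\chi(t)$, and the second forces $c'=0$. So, unless $\psi=0$, the solution space is one-dimensional. One normalises a solution by $\chi^\dagger\chi=\rho$ and inserts it in Eq.~\eqref{inverse}. No special case needs separate treatment. In the example of Eq.~\eqref{example}, the relative phases already appear in $S_0=|\sum_im_{u_i}r_ie^{i\phi_i}|^2$.

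It is not necessary to diagonalise the charged scalar mass matrix in order to evaluate a separating set. Each of the 66 invariants has the form $\psi^\dagger\mathcal{A}\psi$, with $\mathcal{A}$ a constant Hermitian matrix. In an arbitrary Higgs basis with mass term $H_k^-\mathcal{M}_{kl}H_l^+$, a rotation $\mathcal{H}_k\to U_{kl}\mathcal{H}_l$ sends $\mathcal{M}\to U\mathcal{M}U^\dagger$ and $\psi_k\to U_{kl}\psi_l$. Therefore the $66(N-1)$ quantities
\begin{equation}
\sum_{k,l}(\mathcal{M}^p)_{kl}\,\psi_k^\dagger\mathcal{A}\psi_l,\qquad p=0,\dots,N-2,
\label{anybasis}
\end{equation}
are invariant under the full $U(N-1)$. Given the distinct charged scalar masses, they are related to Eq.~\eqref{sixtysix} by an invertible Vandermonde matrix.

\section{Minimal Number of Invariants}
\label{sec:min}

Each doublet adds 35 parameters, but we have used 66 invariants to describe it. The excess is unavoidable. A simpler instance of the same effect is a phase, which is one parameter but needs two continuous real functions to be identified.

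Let $C_n=\C^n/U(1)$ be the space of vectors up to a phase. Let $\alpha(j)$ be the number of ones in the binary expansion of $j$. In \ref{app:bound} we prove the following.

\begin{theorem}
\label{thm:top}
Let $n\geq3$. If a map $f:\R^r\times(C_n)^m\to\R^D$ is continuous and injective, then
\begin{equation}
D\geq r+m\,\big[\,4n-2-2\alpha(n-1)\,\big].
\label{topbound}
\end{equation}
\end{theorem}

The essential feature is that the bound is additive in $m$. This does not follow from the case $m=1$, since a product can fit in fewer dimensions than the sum of those needed by its factors. A circle needs two dimensions, for example, but a torus needs only three.

\begin{theorem}
\label{thm:lower}
Every separating set on $\mathcal{R}$ has at least $10+66(N-1)$ members. The same holds for a list which is only required to separate the points in some neighbourhood of a point with $J\neq0$ and all $N_{uk}=N_{dk}=0$.
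\end{theorem}

\begin{proof}
Let the six masses and the four standard CKM parameters vary in a small open ball around a point with $J\neq0$. Identify the ball with $\R^{10}$. Different points $s$ of the ball give inequivalent mass matrices. For each $s$ and each choice of $\psi_1,\dots,\psi_{N-1}\in\C^{18}$, Eqs.~\eqref{basis} and \eqref{inverse} define a point of $\mathcal{R}$, and they do so continuously.

By Lemma~\ref{lem:coord}, a separating set with $D$ members then gives a continuous injection of $\R^{10}\times(C_{18})^{N-1}$ into $\R^D$. Since $17=2^4+1$, we have $\alpha(17)=2$, and the bracket in Eq.~\eqref{topbound} equals 66.

For the local statement, restrict to $|\psi_k|<\epsilon$. A radial rescaling identifies this region of $C_{18}$ with all of $C_{18}$.
\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower} establish Eq.~\eqref{main}. The minimum is 76 for two doublets and 142 for three. It is the same for polynomial invariants and for arbitrary continuous ones. If the scalar potential is itself invariant under the rephasings, its couplings cannot help to lower this number.

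Very little of the excess is due to the points where a doublet decouples from the quarks. If all such points are removed from $\mathcal{R}$, a separating set still needs at least
\begin{equation}
10+65\,(N-1)
\label{sixtyfive}
\end{equation}
members, as shown in \ref{app:nonzero}. We do not determine the exact minimum for that smaller region.

\section{Conclusions}
\label{sec:concl}

Three different numbers are attached to each extra doublet of the NHDM. Its quark Yukawa couplings contain 35 rephasing invariant parameters. They contain 36 parameters if the scalar potential fixes the phase of the doublet, and then the linear traces of Eq.~\eqref{ud} are global coordinates. To identify the couplings in all cases from the Yukawa sector alone, exactly 66 invariants are needed, and Eq.~\eqref{sixtysix} provides them. No saving is possible by combining different doublets or by going to higher degree.

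Compared with Ref.~\cite{Belas}, this corrects the count of independent invariants, removes every restriction on the new Yukawa matrices and every discrete ambiguity, and proves that the set has minimal size. Models with texture zeros, alignment or natural flavour conservation are described by the same invariants as the general model. The form in Eq.~\eqref{anybasis} is suited to renormalisation group studies, in which the charged Higgs basis rotates with the scale.

We have assumed the observed non-degeneracy of the quark masses and mixings, and distinct charged scalar masses. Leptons have not been included. The set found here separates models, but we do not claim that it generates the ring of all polynomial invariants.

\appendix

\section{Proof of the Lower Bound}
\label{app:bound}

We prove Theorem~\ref{thm:top}. The first step is the usual one in non-embedding proofs: an injective map produces an odd map with a single zero \cite{Matousek}. The obstruction is then a divisibility by powers of 2 in K-theory, as in Refs.~\cite{AH,Atiyah62}. The step that lets the factors of the product be treated one at a time is Lemma~\ref{lem:lift}.

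\subsection*{Standard facts}

Let $G=\Z_2$. We write $K_G^*$ for complex equivariant K-theory with compact supports, defined on locally compact $G$-spaces, and $K^*$ for the non-equivariant theory. A missing superscript means degree zero. We use the following facts \cite{Segal,AtiyahK}.

\begin{itemize}
\item[(K1)] Proper equivariant maps induce pull-backs. A closed invariant subset $A\subset Y$ gives a natural long exact sequence
\[
K_G^*(Y\setminus A)\to K_G^*(Y)\to K_G^*(A)\xrightarrow{\ \delta\ }K_G^{*+1}(Y\setminus A).
\]
Also, $K^*([0,\infty)\times Y)=0$ for every $Y$.

\item[(K2)] $K_G^*(G\times Y)=K^*(Y)$. If $G$ acts trivially on a compact $Y$, then $K_G(Y)=K(Y)[L]/(L^2-1)$, where $L$ is the sign representation.

\item[(K3)] (Thom isomorphism.) Let $E$ be a complex $G$-vector bundle over a compact $Y$. Then $K_G(E)$ is a free $K_G(Y)$-module on one generator. The restriction of this generator to the zero section is $\sum_i(-1)^i\Lambda^iE$.

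\item[(K4)] (Projective bundle theorem.) Let $X=\C P^{n-1}$ be the space of rank one orthogonal projectors on $\C^n$. Let $F$ be the space of pairs $(P_1,P_2)$ of such projectors with $P_1P_2=0$. Denote by $\ell_1,\ell_2$ the line bundles given by their images, and put $x=1-\ell_1$ and $y=1-\ell_2$. Then $K(X)=\Z[x]/(x^n)$ and
\begin{equation}
K(F)=\Z[x,y]/(x^n,\eta),\quad \eta=\sum_{i=0}^{n-1}x^iy^{n-1-i}.
\label{KF}
\end{equation}
Moreover, $K^*(F\times Y)=K(F)\otimes K^*(Y)$, and likewise for $X$.
\end{itemize}

The monomials $x^iy^j$ with $i\leq n-1$ and $j\leq n-2$ form a $\Z$-basis of $K(F)$. The relation $\eta=0$ allows us to exchange $xy^{n-2}$ for $y^{n-1}$ in this basis. For $n\geq3$, it follows that
\begin{equation}
1,\ x,\dots,x^{n-1},\ y,\dots,y^{n-1}
\label{partbasis}
\end{equation}
are part of a $\Z$-basis of $K(F)$.

\subsection*{Step 1: an odd map}

It is enough to treat a map $f:\C^\sigma\times(C_n)^m\to\C^\kappa$ and to prove
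\begin{equation}
\kappa\geq\sigma+m\,[\,2n-1-\alpha(n-1)\,].
\label{goal}
\end{equation}
Indeed, for a general $f$, applying Eq.~\eqref{goal} to $f\times f$ gives Eq.~\eqref{topbound}.

Identify $C_n$ with the cone of matrices $\psi\psi^\dagger$. Let $Z$ be the closed cone of Hermitian matrices
\begin{equation}
h=aP_1-bP_2,\qquad a,b\geq0,\quad (P_1,P_2)\in F.
\end{equation}
The positive and negative parts $h^+=aP_1$ and $h^-=bP_2$ lie in $C_n$ and depend continuously on $h$. They are exchanged by $h\to-h$, and they coincide only for $h=0$. Define on $\C^\sigma\times Z^m$ the map
\begin{equation}
g(s,h_1,\dots,h_m)=f(s,h_1^+,\dots,h_m^+)-f(-s,h_1^-,\dots,h_m^-).
\end{equation}
It is odd, and by injectivity it vanishes only at the origin. Replacing $g(w)$ by $|w|\,g(w/|w|)$ makes it proper as well.

Let $G$ act on the source and target of $g$ by a change of sign. Pulling back the Thom class of $\C^\kappa$ gives a class
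\begin{equation}
\beta\in K_G(\C^\sigma\times Z^m),\qquad \beta|_{\rm origin}=(1-L)^\kappa.
\label{beta}
\end{equation}

\subsection*{Step 2: collapsing the rank one matrices}

Let $Z_0\subset Z$ be the subcone of traceless matrices. Put $Z'=\R\times Z_0$, with $G$ again acting by a sign. Define $q:Z\to Z'$ by
\begin{equation}
q(aP_1-bP_2)=\big(a-b,\ \min(a,b)\,(P_1-P_2)\big).
\end{equation}
This map is continuous, proper and odd. Let $A=C_n\cup(-C_n)$ be the set of matrices in $Z$ of rank at most one. Then $q$ maps $A$ to the axis $\R\times\{0\}$ by taking the trace. It maps $Z\setminus A$ homeomorphically onto the complement of the axis.

\begin{lemma}
\label{lem:lift}
Let $n\geq3$. For every locally compact $G$-space $B$, the pull-back $q^*:K_G^*(Z'\times B)\to K_G^*(Z\times B)$ is surjective.
\end{lemma}

\begin{proof}
In this proof every space is understood to be multiplied by $B$, which is omitted from the notation.

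Fix $P_0\in X$ and identify the line $\R P_0\subset A$ with the axis. Then $q$ is a proper equivariant retraction of $A$ onto this line. The complement of the line is $U\sqcup(-U)$, where $U=(X\setminus\{P_0\})\times(0,\infty)$, and $G$ exchanges the two pieces. By (K1) and (K2),
\begin{align}
K_G^*(A)&=q^*K_G^*(\R)\oplus K^*(U),\label{split1}\\
K^*(A)&=q^*K^*(\R)\oplus K^*(U)\oplus K^*(-U).\label{split2}
\end{align}
Forgetting the $G$-action preserves the component in $K^*(U)$.

We first show that the non-equivariant restriction $K^*(Z)\to K^*(A)$ is zero. Let $Q=[0,\infty)^2$ and consider the proper map
\begin{equation}
\pi:F\times Q\to Z,\qquad (P_1,P_2,a,b)\mapsto aP_1-bP_2.
\end{equation}
It restricts to $\pi_\partial:F\times\partial Q\to A$. Identify $\partial Q$ with $\R$ through the coordinate $a-b$, so that $K^*(F\times\partial Q)=K(F)\otimes K^*(\R)$.

The inclusion of an open half-line in $\R$ induces an isomorphism on $K^*$, by (K1). Together with (K4), this shows that $\pi_\partial^*$ maps the three summands of Eq.~\eqref{split2} isomorphically onto the tensor products of $K^*(\R)$ with, respectively,
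\[
\Z\cdot1,\qquad \bigoplus_{i=1}^{n-1}\Z x^i,\qquad \bigoplus_{j=1}^{n-1}\Z y^j .
\]
By Eq.~\eqref{partbasis}, $\pi_\partial^*$ is injective. On the other hand, $K^*(F\times Q)=0$ by (K1). So $\pi_\partial^*$ annihilates the restriction to $A$ of any class on $Z$, and that restriction must be zero.

Now take $\xi\in K_G^*(Z)$. By what was just shown, the $K^*(U)$ component of $\xi|_A$ in Eq.~\eqref{split1} vanishes. Hence $\xi|_A=q^*\gamma$ for some $\gamma\in K_G^*(\R)$.

Compare the exact sequences of the pairs $(Z',\R)$ and $(Z,A)$, identifying $Z'\setminus\R$ with $Z\setminus A$ through $q$. Naturality gives $\delta\gamma=\delta(\xi|_A)=0$. Thus $\gamma$ extends to a class $\xi'$ on $Z'$. The difference $\xi-q^*\xi'$ vanishes on $A$, so it comes from $K_G^*(Z\setminus A)=K_G^*(Z'\setminus\R)$. It is therefore also in the image of $q^*$.
\end{proof}

Apply Lemma~\ref{lem:lift} to each of the $m$ factors in turn. The class $\beta$ of Eq.~\eqref{beta} is then the pull-back of a class $\beta'\in K_G(\C^\sigma\times Z'^m)$. Since $q$ preserves the origin, $\beta'$ also restricts to $(1-L)^\kappa$ there.

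\subsection*{Step 3: a divisibility condition}

Consider the complex vector bundle $E=\C\oplus\operatorname{Hom}(\ell_1,\ell_2)$ over $F$. Let $G$ act trivially on $F$ and by a sign on the fibres. Regard $w\in\operatorname{Hom}(\ell_1,\ell_2)$ as a matrix with $w=P_2wP_1$, and define $e:E\to Z'$ by
\begin{equation}
e(P_1,P_2;\,s+it,w)=\big(s,\ t(P_1-P_2)+w+w^\dagger\big).
\end{equation}
The matrix on the right is supported on $\ell_1\oplus\ell_2$, where its eigenvalues are $\pm\sqrt{t^2+|w|^2}$. So it lies in $Z_0$, and $e$ is proper. The map $e$ is also equivariant, and it sends the zero section to the origin.

Pull $\beta'$ back to $\C^\sigma\times E^m$, which is a complex $G$-bundle over $F^m$. Apply (K3) and restrict to the zero section. This gives
\begin{equation}
(1-L)^\kappa=\gamma\,(1-L)^{\sigma+m}\prod_{j=1}^m\big(1-L\,\ell_{1j}^{-1}\ell_{2j}\big)
\end{equation}
for some $\gamma\in K_G(F^m)$, where $j$ labels the copies of $F$.

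By (K2) we may set $L=-1$. Each factor in the product becomes the unit $\ell_{1j}^{-1}$ times $2-x_j-y_j$. The ring $K(F^m)=K(F)^{\otimes m}$ has no torsion, and $x_j$ and $y_j$ are nilpotent. We can therefore divide over the rationals, and we conclude that
\begin{equation}
2^{\kappa-\sigma-m}\prod_{j=1}^m\frac{1}{2-x_j-y_j}\ \in\ K(F)^{\otimes m}.
\label{integral}
\end{equation}

\subsection*{Step 4: counting powers of 2}

For a polynomial $p(x,y)$, let $\varphi(p)$ be the coefficient of $x^{n-1}y^{n-1}$ in $x(y-x)\,p$. Since $(y-x)\eta=y^n-x^n$, the map $\varphi$ vanishes on the ideal in Eq.~\eqref{KF}. It thus defines an additive map $K(F)\to\Z$, which we extend to rational coefficients.

In the series $(2-x-y)^{-1}=\sum_i(x+y)^i/2^{i+1}$, only the term $i=2n-4$ contributes to $\varphi$. Hence
\begin{equation}
\varphi\Big(\frac{1}{2-x-y}\Big)
=\frac{\binom{2n-4}{n-2}-\binom{2n-4}{n-3}}{2^{2n-3}}
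=\frac{c}{2^{2n-3}},
\end{equation}
where $c=(2n-4)!/[(n-2)!\,(n-1)!]$ is a Catalan number. By Legendre's formula, the exponent of 2 in $j!$ is $j-\alpha(j)$. The exponent of 2 in $c$ is therefore $\alpha(n-1)-1$. For $n=18$, for instance, $c=35357670=2\times17678835$.

Applying $\varphi^{\otimes m}$ to Eq.~\eqref{integral} must give an integer. It follows that
\begin{equation}
\kappa-\sigma-m+m\,[\alpha(n-1)-1-(2n-3)]\geq0.
\end{equation}
This is Eq.~\eqref{goal}, and Theorem~\ref{thm:top} is proved.

\section{The Case without Decoupled Doublets}
\label{app:nonzero}

We prove Eq.~\eqref{sixtyfive}, using the classical non-immersion argument \cite{AH,Atiyah62}. Let $X=\C P^{17}$, so that $C_{18}\setminus\{0\}\cong\R\times X$. Arguing as in Theorem~\ref{thm:lower}, a separating set with $D$ members gives a continuous injection of $\R^{10+(N-1)}\times X^{N-1}$ into $\R^D$. Its product with itself is a continuous injection
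\begin{equation}
f:\C^\sigma\times X^m\to\C^D,
\end{equation}
with $\sigma=10+(N-1)$ and $m=2(N-1)$.

Give $X^m$ a Riemannian metric. For small tangent vectors $\zeta$, set
\begin{equation}
g(s,\zeta)=f(s,\exp\zeta)-f(-s,\exp(-\zeta)).
\end{equation}
This map is odd on each fibre of the complex bundle $\C^\sigma\oplus T(X^m)$, and it vanishes only on the zero section. Extend it radially from a small sphere bundle to obtain a proper map.

Pull back the Thom class of $\C^D$, apply (K3) and set $L=-1$, as in Step 3. Since $TX\oplus\C$ is the sum of 18 copies of $\ell_1^{-1}$, the class $\sum_i\Lambda^iTX$ is a unit times $(2-x)^{18}/2$. We find
\begin{equation}
2^{D-\sigma}\prod_{j=1}^m\frac{2}{(2-x_j)^{18}}\ \in\ K(X)^{\otimes m}.
\end{equation}
The coefficient of $x^{17}$ in $2(2-x)^{-18}$ is $2^{-34}\binom{34}{17}$. Because $\binom{34}{17}=4\times583401555$, this is $2^{-32}$ times an odd number. Integrality of the coefficient of $\prod_jx_j^{17}$ then requires
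\begin{equation}
D\geq\sigma+32m=10+65(N-1).
\end{equation}

\end{document}
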